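\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bba}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{Slanted Canonicity beyond Analytic Inductive Inequalities, with a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rudder and Palmigiano proved that analytic inductive inequalities remain canonical when the operations of a lattice expansion are slanted, that is, take closed or open values in the canonical extension. We extend their theorem to a strictly larger class, for every signature and every mixture of slanted and standard connectives. We then prove that our condition is also necessary for generic inequalities, in which no connective is repeated and lattice operations are applied only to terms of matching type. This gives an exact and decidable criterion, with converses of both the slanted and the classical inductive canonicity theorem as special cases. Without genericity no such criterion exists: slanted canonicity is undecidable already for Sahlqvist inequalities.
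\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the exact reach of Sahlqvist-type canonicity for lattice expansions (LEs) whose operations need not take values in the lattice itself. Such operations arise from subordination algebras, which are dual to Stone spaces with a closed relation \cite{BBSV}. For ordinary LEs, every inductive inequality is canonical \cite{GV,CP}. For subordination algebras this fails: De Rudder, Hansoul and Stetenfeld \cite{DHS} gave a Sahlqvist formula which is not canonical, together with a subclass of Sahlqvist formulas which are.

De Rudder and Palmigiano \cite{DRP} introduced \emph{slanted} LEs as a general environment for this problem. Their main result \cite[Theorem 4.1]{DRP} is that the analytic inductive inequalities of \cite{GMPTZ} are canonical for slanted LEs, or \emph{s-canonical}. Later work lets slanted and standard connectives coexist. Zhao \cite{Zhao} proves canonicity for a class of quasi-inequalities over subordination algebras with a standard diamond. De Domenico et al.~\cite{DFM} work with unary slanted connectives, and allow analyticity to fail inside subterms built from standard connectives only. These canonicity results are all sufficient conditions. They leave open whether their hypotheses are needed.

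We fix an arbitrary LE-signature and an arbitrary set $\St$ of connectives which are required to be standard. We first prove canonicity for every inequality which reduces, by three elementary rules, to inequalities that we call \emph{$\St$-tame} (Theorem \ref{thm:suff}). For $\St=\varnothing$ this strictly extends the theorem of \cite{DRP}, even up to equivalence. When all connectives are standard, it contains the canonicity of inductive inequalities.

Our main result is that this condition is also \emph{necessary} for every generic inequality (Theorem \ref{thm:exact}). Generic inequalities are the natural test case for criteria of Sahlqvist type. Such criteria inspect the types of the nodes of a term and not their names, and the theorems just quoted follow from their generic instances (Remark \ref{rem:generic}). One would like the same characterization for all inequalities, at least up to equivalence. We show that this is false, and that s-canonicity in general is undecidable (Section \ref{sec:repeated}).

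The sufficiency proof refines the minimal-valuation method of \cite{SV,CP,DRP}. The converse rests on a construction which turns a system of propositional clauses on a Stone space into an algebra for the given inequality. We borrow two notions from satisfiability theory, autarkies \cite{MS,Kullmann} and implication graphs \cite{APT}. One of our two clause systems adapts the limit-point example of \cite{DHS}. The closest earlier converses that we know of concern other properties or narrower families: first-order definability of modal reduction principles \cite{vB}, the logics of certain $\forall\exists$-classes of frames \cite{Kikot}, and acyclicity as the condition for certain substructural equations to survive completions \cite{CGT}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} recalls slanted algebras and inductive inequalities. Section \ref{sec:tame} introduces tame inequalities, the reduction rules and genericity. Sufficiency is proved in Section \ref{sec:suff} and necessity in Section \ref{sec:converse}. Section \ref{sec:repeated} deals with repeated connectives and subordination algebras, and Section \ref{sec:concl} lists what remains open. Two topological lemmas are deferred to Section \ref{sec:app}.

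\section{Preliminaries}\label{sec:prelim}

\subsection{Slanted algebras and their canonical extensions}
All lattices are bounded. In the canonical extension $A^\delta$ of a lattice $A$ \cite{GH}, meets of elements of $A$ are \emph{closed}, joins of elements of $A$ are \emph{open}, and the elements of $A$ are \emph{clopen}. We use two properties of $A^\delta$ and their duals.
\begin{itemize}
\item \emph{Denseness.} Every element is the join of the closed elements below it.
\item \emph{Compactness.} A closed element below the join of a nonempty up-directed set of open elements is below one of them. In particular, if $k\le o$ with $k$ closed and $o$ open, then $k\le a\le o$ for some $a\in A$.
\end{itemize}

A signature consists of disjoint sets $\F,\G$ of connectives. Each connective $h$ has an arity $n_h\ge0$ and an order-type $\varepsilon_h\in\{1,\partial\}^{n_h}$. We write $A^{\varepsilon}$ for the product whose $i$th factor is $A$ if $\varepsilon(i)=1$ and the dual of $A$ otherwise. Terms are built from variables, $\top,\bot,\wedge,\vee$ and the connectives. The word ``connective'' never refers to $\wedge$ or $\vee$.

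A \emph{slanted algebra} $\bba$ on $A$ interprets each $f\in\F$ as a map $A^{\varepsilon_f}\to A^\delta$ with closed values which preserves finite joins in each coordinate. It interprets each $g\in\G$ as a map $A^{\varepsilon_g}\to A^\delta$ with open values which preserves finite meets in each coordinate. Its canonical extension $\bba^\delta$ is $A^\delta$ with the operations
\[
f^\sigma(\bar u)=\bigvee_{\bar k\le \bar u}\ \bigwedge_{\bar k\le\bar a}f(\bar a),\qquad
g^\pi(\bar u)=\bigwedge_{\bar u\le \bar o}\ \bigvee_{\bar a\le\bar o}g(\bar a).
\]
Here $\bar k,\bar o,\bar a$ range over the closed, open and clopen elements of $(A^\delta)^{\varepsilon}$, for the relevant order-type $\varepsilon$. By \cite[Lemma 3.5]{DRP}, $f^\sigma$ preserves arbitrary joins and $g^\pi$ preserves arbitrary meets in each coordinate of $(A^\delta)^\varepsilon$.

Terms are always evaluated in $\bba^\delta$. An assignment is \emph{admissible} if its values are clopen. For an inequality $I$, we write $\bba\models I$ if $I$ holds under all admissible assignments, and $\bba^\delta\models I$ if it holds under all assignments.

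\begin{definition}
Fix $\St\subseteq\F\cup\G$. We call the members of $\St$ \emph{standard} and the other connectives \emph{slanted}. An \emph{$\St$-algebra} is a slanted algebra in which the standard connectives take values in $A$. An inequality $I$ is \emph{$\St$-canonical} if $\bba\models I$ implies $\bba^\delta\models I$ for every $\St$-algebra $\bba$.
\end{definition}

Thus $\St=\varnothing$ gives s-canonicity, and $\St=\F\cup\G$ gives ordinary canonicity.

\subsection{Inductive and analytic inductive inequalities}
The nodes of an inequality $\varphi\le\psi$ are those of the signed trees $+\varphi$ and $-\psi$. A child inherits the sign of its parent, except in coordinates of order-type $\partial$, where the sign is reversed. The \emph{atomic} nodes are the occurrences of \emph{literals} $\pm p$, the nodes $+\top,-\bot$, both written $\one$, and the nodes $+\bot,-\top$, both written $\zero$. The literal opposite to $\ell$ is $\bar\ell$. All other nodes, including nullary connectives, are \emph{compound} and are classified as follows.
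\begin{center}
\begin{tabular}{|l|l|}\hline
Skeleton nodes & PIA nodes\\ \hline
$\exists$-nodes: $+f$, $-g$ & $\forall$-nodes: $+g$, $-f$\\
join nodes: $+\vee$, $-\wedge$ & meet nodes: $+\wedge$, $-\vee$\\ \hline
\end{tabular}
\end{center}

\emph{Convention.} The value $v(\nu)$ of a node $\nu$ under an assignment $v$ is regarded as an element of $A^\delta$ if $\nu$ is positive, and of the dual of $A^\delta$ if $\nu$ is negative. Order, joins, meets, closedness and openness of values refer to that lattice.

With this convention every compound node is monotone in its children. Join and meet nodes compute joins and meets. The $\exists$-nodes compute $\sigma$-extensions and preserve all joins coordinatewise, while the $\forall$-nodes compute $\pi$-extensions and preserve all meets coordinatewise. An inequality which fails continues to fail when the values of its two roots are raised.

A branch is \emph{good} if no Skeleton node on it is in the scope of a PIA node. An order-type $\varepsilon$ on the variables selects one \emph{critical} literal of each variable. An inequality is \emph{inductive} if there are an order-type $\varepsilon$ and a strict order $<_\Omega$ on its variables such that, for every critical occurrence of a variable $p$,
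\begin{enumerate}
\item the branch of this occurrence is good, and
\item every literal occurrence whose branch leaves that branch at a $\forall$-node is non-critical, and its variable is $<_\Omega p$.
\end{enumerate}
It is \emph{Sahlqvist} if, for some $\varepsilon$, the critical branches are good and contain no $\forall$-node of arity at least $2$. It is \emph{analytic} if all its branches are good.

\section{Tame inequalities and their kernels}\label{sec:tame}

\subsection{Strands and links}
The \emph{trunk} of an inequality consists of the Skeleton nodes all of whose ancestors are Skeleton nodes. The maximal subtrees outside the trunk are its \emph{components}. The \emph{strands} of a signed tree $\alpha$ are defined recursively.
\begin{itemize}
\item If the root of $\alpha$ is a meet node, they are the strands of its two children.
\item If $\alpha=h(\alpha_1,\dots,\alpha_n)$ with $h$ a $\forall$-node, they are the trees $h(\beta_1,\dots,\beta_n)$ with each $\beta_i$ a strand of $\alpha_i$.
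\item Otherwise $\alpha$ is its own only strand.
\end{itemize}
The strands of an inequality are those of its components. Since $\forall$-nodes distribute over meets, the value of a component is the meet of the values of its strands.

Two distinct literal occurrences are \emph{linked} if they lie in a common strand. An occurrence is \emph{linked with itself} if, in some strand, it has a proper ancestor which is not a $\forall$-node. The directed graph $\Gamma(I)$ has the literals as vertices. It has an edge $\bar\ell\to\ell'$ whenever an occurrence of $\ell$ is linked with an occurrence of $\ell'$.

\begin{lemma}\label{lem:graph}
For every inequality $I$, the following are equivalent.
\begin{enumerate}
\item $I$ is inductive.
\item For some $\varepsilon$ and $\Omega$, every occurrence linked with a critical occurrence of a variable $p$ is non-critical, and its variable is $<_\Omega p$.
\item $\Gamma(I)$ has no directed cycle, where loops count as cycles.
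\end{enumerate}
\end{lemma}
\begin{proof}
The branch of an occurrence is good iff the occurrence is not linked with itself. In that case, the occurrences linked with it are exactly those whose branches leave its branch at a $\forall$-node. Hence (1) and (2) are equivalent.

Assume (2), and list the variables as $p_1,\dots,p_n$ along a linear extension of $<_\Omega$. Give the non-critical literal of $p_i$ the weight $n+1-i$, and the critical one the opposite weight. The weights of linked occurrences have positive sum, so weights increase along edges. This gives (3).

Assume (3). Let $d(\ell)$ be the length of a longest path ending in $\ell$, and put $w(\ell)=d(\ell)-d(\bar\ell)$. A link between $\ell$ and $\ell'$ gives edges $\bar\ell\to\ell'$ and $\overline{\ell'}\to\ell$, whence $w(\ell)+w(\ell')>0$. For each variable, declare critical one of its literals with $w\le0$. Let $q<_\Omega p$ iff $|w(+q)|>|w(+p)|$. If $\ell'$ is critical and linked with $\ell$, then $w(\ell)>|w(\ell')|$, which gives (2).
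\end{proof}

\begin{definition}
An inequality is \emph{$\St$-tame} if it is inductive and none of its strands contains both a variable and a slanted $\exists$-node.
\end{definition}

\begin{example}\label{ex:tame}
The strands of an analytic inequality contain no $\exists$-nodes, so analytic inductive inequalities are $\St$-tame for every $\St$. If all connectives are standard, tame means inductive. For unary monotone $\Diamond\in\F$ and $\Box\in\G$, the inequalities
\[
\Box p\le\Diamond(p\wedge\Diamond p)\qquad\text{and}\qquad \Diamond\Box p\le\Diamond p\vee\Diamond\Box\bot
\]
are $\varnothing$-tame but not analytic. The inequality $p\le\Diamond\Box p$ is $\St$-tame iff $\Box\in\St$.
\end{example}

\subsection{Reduction rules}
Let $s$ be a partial map from the variables of $I$ to $\{\top,\bot\}$. A node is \emph{$s$-saturated} if it is
\begin{itemize}
\item an atomic node which is $\one$ after the substitution $s$, or
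\item a $\forall$-node or join node with an $s$-saturated child, or
\item a meet node with two $s$-saturated children.
\end{itemize}
We call $s$ an \emph{autarky} of $I$ if it is nonempty and every literal occurrence which $s$ turns into $\zero$ has an $s$-saturated ancestor. The following rules act on members of a finite set of inequalities.
\begin{enumerate}
\item[(R1)] \emph{Simplification.} Replace a $\forall$-node or join node having a child $\one$ by $\one$. Replace an $\exists$-node or meet node having a child $\zero$ by $\zero$. Replace a meet node having a child $\one$, or a join node having a child $\zero$, by its other child. Discard an inequality having a root $\zero$.
\item[(R2)] \emph{Splitting.} Given a join node in the trunk, replace the inequality by the two inequalities obtained by replacing that node with one of its children.
\item[(R3)] \emph{Autarky.} Replace the inequality by its instance under an autarky.
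\end{enumerate}
Each rule replaces an inequality by at most two smaller ones, if literal occurrences are counted twice. So every sequence of reductions terminates. An inequality is \emph{irreducible} if no rule applies to it. A \emph{kernel} of $I$ is a set of irreducible inequalities to which $\{I\}$ reduces.

\begin{lemma}\label{lem:reduce}
If $\{I\}$ reduces to $\mathcal K$, then for every slanted algebra $\bba$ we have $\bba\models I$ iff $\bba\models\mathcal K$, and $\bba^\delta\models I$ iff $\bba^\delta\models\mathcal K$.
\end{lemma}
\begin{proof}
The replacements in (R1) do not change values, and the discarded inequalities always hold. For (R2), note that trunk nodes preserve binary joins in each coordinate.

For (R3), let $v^s$ be the assignment $v$ overwritten by the autarky $s$. It is admissible if $v$ is. Saturated nodes take the top value under $v^s$. By induction from the leaves, $v(\nu)\le v^s(\nu)$ for every node $\nu$ with no saturated proper ancestor. So if $v$ refutes $I$, then so does $v^s$, which means that $v$ refutes the instance of $I$ under $s$. Conversely, if $v$ refutes that instance, then $v^s$ refutes $I$.
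\end{proof}

For instance, let $\to$ belong to $\G$ with order-type $(\partial,1)$. The inequality $(p\to q)\wedge(q\to p)\wedge\Box r\le\Diamond r$ is not inductive, but the autarky $p,q\mapsto\top$ reduces it to $\Box r\le\Diamond r$.

\subsection{Generic inequalities}
\begin{definition}
An inequality is \emph{generic} if
\begin{enumerate}
\item no connective occurs in it twice;
\item each child of a meet node is a $\forall$-node, a meet node or $\one$;
\item each child of a join node is an $\exists$-node, a join node or $\zero$.
\end{enumerate}
\end{definition}
Variables may be repeated freely. In unsigned terms, (2) and (3) say that the arguments of $\wedge$ are headed by a member of $\G\cup\{\wedge,\top\}$, and those of $\vee$ by a member of $\F\cup\{\vee,\bot\}$.

\begin{remark}\label{rem:generic}
Every inequality $I$ has a generic form $I^\#$ in a larger signature. Rename the occurrences of connectives apart. Then prefix each argument of $\wedge$ with a new standard unary monotone connective in $\G$, and each argument of $\vee$ with one in $\F$. Each inserted node lies in the same column of the table as its parent, so $I^\#$ is (analytic) inductive whenever $I$ is. Interpreting the inserted connectives as the identity, and the renamed ones as the originals, shows that canonicity passes from $I^\#$ to $I$. Hence the canonicity theorems for inductive and for analytic inductive inequalities follow from their generic instances.
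\end{remark}

\section{Canonicity of tame inequalities}\label{sec:suff}

We state and prove the theorem first, and then establish the proposition on which it depends.

\begin{theorem}\label{thm:suff}
In every signature, an inequality which reduces, in zero or more steps, to a set of $\St$-tame inequalities is $\St$-canonical.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reduce}, it suffices to treat an $\St$-tame inequality $I=(\varphi\le\psi)$. Let $\bba$ be an $\St$-algebra. A \emph{system} is a choice of a closed element $k_\alpha$ for each component $\alpha$. An assignment $v$ \emph{solves} it if $k_\alpha\le v(\alpha)$ for all $\alpha$. The system is \emph{refuting} if $I$ fails when the trunk is evaluated with each $k_\alpha$ in place of $\alpha$. The argument runs as follows.
\[
\begin{array}{ccc}
\bba^\delta\not\models I & & \bba\not\models I\\
\Downarrow & & \Uparrow\\
\text{a refuting system has a solution} & \Longrightarrow & \text{it has an admissible solution}
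\end{array}
\]
The right arrow holds by monotonicity, and the horizontal one is Proposition \ref{prop:solve}.

For the left arrow, let $v$ refute $I$. Each $v(\alpha)$ is a nonempty join of closed elements, and trunk nodes preserve nonempty joins in each coordinate. So the value of each root is the join of the values obtained by putting closed elements $k_\alpha\le v(\alpha)$ in place of its components. In the order of $A^\delta$, this expresses the value of $\varphi$ as a join and that of $\psi$ as a meet. As $I$ fails, some member of the join is not below some member of the meet. These two members determine a refuting system which $v$ solves.
\end{proof}

\begin{prop}\label{prop:solve}
If $I$ is $\St$-tame and $\bba$ is an $\St$-algebra, then every system with a solution has an admissible solution.
\end{prop}
\begin{proof}
Take $\varepsilon$ and $\Omega$ as in Lemma \ref{lem:graph}(2), and list the variables $p_1,\dots,p_n$ along a linear extension of $<_\Omega$. For a strand $\beta$ of a component $\alpha$, put $k_\beta=k_\alpha$. Then $v$ is a solution iff $k_\beta\le v(\beta)$ for all strands $\beta$.

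Regard $v(p_i)$ as the value of the critical literal of $p_i$. Raising it lowers the non-critical occurrences of $p_i$, and if it is closed, those occurrences have open values. A strand has at most one critical occurrence. If this is an occurrence of $p_i$, then its proper ancestors in the strand are $\forall$-nodes, and all other variable occurrences in the strand belong to variables $p_j$ with $j<i$. By tameness, Lemma \ref{lem:approx} applies to every strand containing a variable. We modify a given solution $v$ in two passes.

\emph{First pass: for $i=1,\dots,n$, make $v(p_i)$ closed.} Suppose $v(p_j)$ is closed for $j<i$. Let $\beta$ be a strand with a critical occurrence of $p_i$. Its other literal occurrences have open values. Its value is a function $h$ of the value of the critical occurrence, and $h$ preserves all meets. So there is a least $c_\beta$ with $k_\beta\le h(c_\beta)$, and $c_\beta\le v(p_i)$.

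If $o\ge c_\beta$ is open, Lemma \ref{lem:approx} and monotonicity give a clopen $a\le o$ with $k_\beta\le h(a)$. Then $c_\beta\le a\le o$. By denseness, $c_\beta$ is therefore closed. Lower $v(p_i)$ to the finite join of the elements $c_\beta$, which is closed. The strands just considered remain satisfied, and the values of the others do not decrease.

\emph{Second pass: for $i=n,\dots,1$, make $v(p_i)$ clopen.} Suppose $v(p_j)$ is closed for all $j$ and clopen for $j>i$. Let $\beta$ contain a non-critical occurrence of $p_i$. The critical occurrence of $\beta$, if there is one, belongs to some $p_j$ with $j>i$. Hence all literal occurrences of $\beta$ have open values.

By Lemma \ref{lem:approx}, we can lower the values of all occurrences of $p_i$ in $\beta$ to clopen ones and still have $k_\beta$ below the value of $\beta$. Read in the order of the critical literal, these clopen elements lie above $v(p_i)$. Raise $v(p_i)$ to the meet of the finitely many clopen elements obtained from all such strands. By monotonicity these strands remain satisfied, and the values of the others do not decrease.
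\end{proof}

\section{The converse for generic inequalities}\label{sec:converse}

\begin{theorem}\label{thm:exact}
Let $I$ be a generic inequality and $\mathcal K$ any kernel of $I$. The following are equivalent.
\begin{enumerate}
\item $I$ is $\St$-canonical.
\item $\bba\models I$ implies $\bba^\delta\models I$ for all $\St$-algebras $\bba$ whose lattice is Boolean.
\item Every member of $\mathcal K$ is $\St$-tame.
\end{enumerate}
In particular, $\St$-canonicity is decidable for generic inequalities.
\end{theorem}

Theorem \ref{thm:suff} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is trivial. Kernels can be computed, and tameness is decidable by Lemma \ref{lem:graph}. The rest of this section proves $(2)\Rightarrow(3)$. We call an inequality satisfying (2) \emph{Boolean-canonical}.

\subsection{Passing to the kernel}
\begin{lemma}\label{lem:pass}
If $I$ is generic and Boolean-canonical, then so is each member of each kernel of $I$.
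\end{lemma}
\begin{proof}
In a generic inequality, no variable is a child of a lattice node. A node which (R1) turns into $\one$ is never a child of a join node, and one which it turns into $\zero$ is never a child of a meet node. It follows that the rules preserve genericity. By Lemma \ref{lem:reduce}, (R1) and (R3) preserve Boolean-canonicity.

Let $I_1$ result from (R2) by discarding the child $\gamma$, and let $\bba\models I_1$ with $\bba$ a Boolean $\St$-algebra. The connectives reachable from $\gamma$ through join nodes label $\exists$-nodes, and they do not occur in $I_1$. Reinterpret them as constant maps, with value $\bot$ for members of $\F$ and $\top$ for members of $\G$. This yields a Boolean $\St$-algebra $\mathbb B$ in which $\gamma$ always has the bottom value, so that $I$ and $I_1$ have the same values. Hence $\mathbb B\models I$, so $\mathbb B^\delta\models I$, and so $\bba^\delta\models I_1$.
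\end{proof}

An inequality without compound nodes is tame. So from now on, let $J$ be an irreducible generic inequality with a compound root. Irreducibility gives the following facts.
\begin{enumerate}
\item[(F1)] $\one$ occurs only as a root or as a child of an $\exists$-node, and $\zero$ only as a child of a $\forall$-node.
\item[(F2)] The trunk consists of $\exists$-nodes.
\item[(F3)] $J$ has no autarky. In particular, each of its variables occurs with both signs.
\end{enumerate}
A node is \emph{inner} if it has a $\forall$-node as a proper ancestor, and \emph{outer} otherwise. By (F2) and genericity, each outer compound node is a trunk node, a meet node or a $\forall$-node. The root of each non-atomic strand is an outer $\forall$-node.

\subsection{Tests}
Let $X$ be a Stone space with a closed relation $R_h\subseteq X^{1+n_h}$ for each connective $h$. Terms are evaluated as subsets of $X$. Say that a positive node \emph{holds} at the points of its value, and a negative node at the remaining points. The connectives are interpreted so that:
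\begin{itemize}
\item an $\exists$-node labelled $h$ holds at $x$ iff, for some $\bar y\in R_h(x)$ and all $i$, its $i$th child holds at $y_i$;
\item a $\forall$-node labelled $h$ holds at $x$ iff, for all $\bar y\in R_h(x)$, there is an $i$ such that its $i$th child holds at $y_i$.
\end{itemize}
By Lemma \ref{lem:stone}, the clopen sets form a slanted algebra whose canonical extension is the powerset of $X$ with these operations. An assignment refutes an inequality iff both roots hold at some point. As $J$ repeats no connective, we may choose a separate relation $R_\nu$ for each of its $\exists$- and $\forall$-nodes $\nu$.

\begin{definition}
Let $Y$ be a nonempty Stone space, and let $\nu$ be an inner node or an outer $\forall$-node of $J$. A \emph{test} $\tau$ of $\nu$ over $Y$ and its \emph{clause} $C_\tau(y)$, for $y\in Y$, are defined recursively.
\begin{itemize}
\item A test of an occurrence of a literal $\ell$ is a continuous map $h:Y\to Y$. Its clause is ``$\ell$ holds at $h(y)$''.
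\item A test of a $\forall$-node or join node consists of tests of some of its children, at most one for each.
\item A test of a meet node consists of a test of exactly one child.
\item A test of an $\exists$-node consists of a finite list of tests of its children, where a child may be tested several times, and a closed set $D\subseteq Y$. If the node is standard, $D$ must be empty.
\end{itemize}
In the last three cases, $C_\tau(y)$ is the disjunction of the clauses of the constituent tests. In the last case it has the further disjunct ``$y\in D$''.

Let $\T$ be a set of tests. A \emph{model} of $\T$ is an assignment of subsets of $Y$ to the variables of $J$ such that $C_\tau(y)$ is true for all $\tau\in\T$ and $y\in Y$, and every literal of these variables holds somewhere in $Y$.
\end{definition}

Given an inner occurrence of $\ell$ and a continuous $h$, test only the nodes on the path from the outer $\forall$-node above it, once each and with $D=\varnothing$. This \emph{path test} has the clause ``$\ell$ holds at $h(y)$''.

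\begin{prop}\label{prop:tests}
Suppose $J$ is Boolean-canonical, and let $\T$ be a finite set of tests of outer $\forall$-nodes over $Y$. If $\T$ has a model, then it has a model with clopen values.
\end{prop}
\begin{proof}
Let $v_0$ be a model. For each literal $\ell$, pick $t_\ell\in Y$ at which $\ell$ holds under $v_0$. Add to $\T$, for each inner occurrence of each literal $\ell$, the path test with constant map $t_\ell$. Then $v_0$ is still a model.

\emph{The space.} Let $X$ be the topological sum of $Y$, a point $*$, and the finitely many further copies of $Y$ introduced next. To each occurrence $\tau$ of a proper subtest in a member of $\T$, attach a continuous map $b_\tau:Y\to X$.
\begin{itemize}
\item If $\tau$ tests a literal, $b_\tau$ is its map $h$, with values in the original $Y$.
\item If $\tau$ tests a child of a lattice node, $b_\tau$ is the map attached to the parent test.
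\item Otherwise $b_\tau$ is the inclusion of a new copy of $Y$.
\end{itemize}
The first two cases do not overlap, by genericity. Distinct subtests of the same compound node use distinct copies.

Let $\tau$ test a connective node with $n$ children. We define $T_\tau(y)\subseteq X^n$. For a $\forall$-node, it consists of the tuples whose $i$th entry is $b_{\tau'}(y)$ whenever $\tau$ contains a test $\tau'$ of the $i$th child. For an $\exists$-node and $y\notin D$, it consists of the tuples whose $i$th entry is $b_{\tau'}(y)$ for at least one $i$ and one listed test $\tau'$ of the $i$th child. For an $\exists$-node and $y\in D$, it is $X^n$.

The relations are as follows.
\begin{itemize}
\item For an inner connective node $\nu$, put $R_\nu(b_\tau(y))=T_\tau(y)$ for each subtest $\tau$ of $\nu$. Put $R_\nu(*)=X^n$, and $R_\nu(x)=\varnothing$ at all other points.
\item For a trunk node $\nu$, put $R_\nu(x)=Y^n$ for $x\in Y$, and $R_\nu(x)=\varnothing$ otherwise.
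\item For an outer $\forall$-node $\nu$ and $x\in Y$, let $R_\nu(x)$ be the union of the sets $T_\tau(y)$ over all tests $\tau\in\T$ of $\nu$ and all $y\in Y$. For $x\notin Y$, put $R_\nu(x)=X^n$.
\end{itemize}
Connectives not occurring in $J$ get the empty relation.

These relations are closed, because the maps $b_\tau$ are continuous, the sets $D$ are closed and $Y$ is compact. Suppose $\nu$ is standard. On each summand of $X$, the set $R_\nu(x)$ is then either constant or of the form $T_\tau(y)$ with no contribution from $D$. Hence, for clopen $U_i$, the set of $x$ such that $R_\nu(x)$ meets $U_1\times\dots\times U_n$ is clopen. By Lemma \ref{lem:stone}, we obtain a Boolean $\St$-algebra $\bba$.

\emph{Four claims.} For an assignment $v$ on $X$, let $s_v$ be the partial map sending a variable $p$ of $J$ to $\top$ if $v(p)=X$, and to $\bot$ if $v(p)=\varnothing$.

(a) \emph{An inner node which holds everywhere is $s_v$-saturated. So is an outer $\forall$-node which holds at a point outside $Y$.}

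We use induction. The cases of atomic nodes and meet nodes are immediate. Inner $\exists$-nodes fail on $Y$, where their relations are empty, and hence so do inner join nodes. A $\forall$-node which holds at a point $x$ with $R_\nu(x)=X^n$ has a child which holds everywhere. For inner $\forall$-nodes take $x=*$.

(b) \emph{If $s_v$ is empty, no compound node is $s_v$-saturated. Moreover, every inner node other than $\one$ fails somewhere, and every inner node other than $\zero$ holds somewhere.}

The first assertion follows from (F1), and the second then follows from (a). For the third, literals hold somewhere because $s_v$ is empty. Inner $\forall$-nodes, and hence inner meet nodes, hold on $Y$. By induction and (F1), inner $\exists$-nodes hold at $*$, and hence so do inner join nodes.

(c) \emph{Suppose $s_v$ is empty. If $\tau$ is a subtest of an inner node $\nu$, then $\nu$ holds at $b_\tau(y)$ iff $C_\tau(y)$ is true. An outer $\forall$-node holds on $Y$ iff the clauses of all its tests in $\T$ are true for all $y$.}

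Again we use induction. The $\forall$-condition over $T_\tau(y)$ says that some tested child holds at its designated point, or some untested child holds everywhere. The second alternative is excluded by (b) and (F1). All children of an $\exists$-node hold somewhere, by (b) and (F1). So the $\exists$-condition over $T_\tau(y)$ says that $y\in D$ or some listed child holds at its designated point. Finally, consider an untested child of a lattice node. The connective nodes reachable from it through lattice nodes have empty relations at $b_\tau(y)$. By genericity, this child therefore holds there if its parent is a meet node, and fails there if its parent is a join node.

(d) \emph{Let $v$ be arbitrary, and suppose an outer $\forall$-node holds on $Y$. Then each occurrence of a literal $\ell$ in its scope holds at $t_\ell$ or has an $s_v$-saturated ancestor.}

Descend along the path test that we added for this occurrence. At an $\exists$-node or meet node, truth passes to the tested child at its designated point. The same is true at a join node, since the untested child fails. At a $\forall$-node, either truth passes to the tested child, or another child holds everywhere. In the latter case the node is saturated by (a).

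\emph{The extension refutes $J$.} View $v_0$ as an assignment on $X$. Then $s_{v_0}$ is empty, so by (c) all outer $\forall$-nodes hold on $Y$. Hence all outer meet nodes hold on $Y$. Every literal holds somewhere in $Y$, so by (F1) and induction all trunk nodes hold on $Y$ too. At most one root is a literal, and no root is $\zero$. So both roots hold at some point of $Y$, and $\bba^\delta\not\models J$.

\emph{Extracting a clopen model.} Since $J$ is Boolean-canonical, there are a clopen assignment $v$ and a point $x$ at which both roots hold.

Suppose $x\notin Y$. Trunk nodes fail at $x$, so each compound root is an outer $\forall$-node or a meet of such nodes. It is therefore $s_v$-saturated by (a). There is a compound root, so $s_v$ is nonempty by (b). A root which is a literal holds at $x$, so $s_v$ does not turn it into $\zero$. Thus $s_v$ is an autarky, contradicting (F3).

So $x\in Y$. The truth value of each outer compound node is constant on $Y$. Descending from the roots, we find that all outer compound nodes hold on $Y$, and that each outer literal occurrence holds somewhere in $Y$. By (d), every occurrence which $s_v$ turns into $\zero$ has a saturated ancestor. Hence $s_v$ is empty by (F3).

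By (b) and (d), each inner occurrence of a literal $\ell$ now holds at $t_\ell$. Every literal of the variables of $J$ occurs in $J$ by (F3), so each holds somewhere in $Y$. By (c), all clauses are true. The restriction of $v$ to $Y$ is thus a clopen model of $\T$.
\end{proof}

\subsection{Two obstructions}
\begin{lemma}\label{lem:twopaths}
Let $h,h':Y\to Y$ be continuous and $D\subseteq Y$ closed.
\begin{enumerate}
\item If an occurrence of $\ell$ is linked with an occurrence of $\ell'$, then some test of an outer $\forall$-node has the clause ``$\ell$ holds at $h(y)$ or $\ell'$ holds at $h'(y)$''.
\item If an occurrence of $\ell$ shares a strand with a slanted $\exists$-node $\mu$, then some test of an outer $\forall$-node has the clause ``$\ell$ holds at $y$ or $y\in D$''.
\end{enumerate}
\end{lemma}
\begin{proof}
Follow the two paths down from the root of the strand. The test along the path to a literal ends with the required map. The test along the path to $\mu$ ends with the empty list and the set $D$.

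If the paths have an $\exists$-node in common, combine them at the first such node, by listing the two remaining tests separately. If that node is $\mu$, list the test leading to the literal and attach $D$. This case covers an occurrence linked with itself, since by genericity a path from a join node to a literal contains an $\exists$-node.

Otherwise the paths part at a $\forall$-node or a join node, and we test both children. They cannot part at a meet node, because by genericity a meet node survives in a strand only in the scope of an $\exists$-node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}, $(2)\Rightarrow(3)$]
By Lemma \ref{lem:pass}, it suffices to show that $J$ is $\St$-tame if it is Boolean-canonical.

Suppose some strand contains a literal $\ell$ and a slanted $\exists$-node. Let $Y=\mathbb N\cup\{\infty\}$ be the one-point compactification. By Lemma \ref{lem:twopaths}(2), there is a test with the clause ``$\ell$ holds at $y$ or $y=\infty$''. It has a model: let $\ell$ hold exactly on $\mathbb N$, and give the other variables the value $\{0\}$. In a clopen model, $\ell$ would hold on $\mathbb N$ and hence on all of $Y$, so $\bar\ell$ would hold nowhere. This contradicts Proposition \ref{prop:tests}.

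Suppose next that $J$ is not inductive. By Lemma \ref{lem:graph}, $\Gamma(J)$ has a cycle $\ell_0\to\ell_1\to\dots\to\ell_m=\ell_0$ with $m\ge1$. Let $W=\mathbb Z\cup\{\infty\}$ be the one-point compactification, and let $Y=W\times\{0,\dots,m-1\}$. Write $(w,m)$ for $(w+1,0)$, where $\infty+1=\infty$. For $j<m$, apply Lemma \ref{lem:twopaths}(1) with $h(w,i)=(w,j)$ and $h'(w,i)=(w,j+1)$. This gives tests expressing that, for all $w\in W$,
\[
\text{if $\ell_j$ holds at $(w,j)$, then $\ell_{j+1}$ holds at $(w,j+1)$.}
\]
Both $\ell_0$ and $\overline{\ell_0}$ have linked, hence inner, occurrences. Add path tests requiring $\ell_0$ at $(0,0)$ and $\overline{\ell_0}$ at $(-1,0)$.

These tests have a model. For $j<m$, let $\ell_j$ hold at $(w,j)$ iff $w\ge0$ or $w=\infty$. Complete this in any way that gives each variable a nonempty proper subset of $Y$. However, in every model $\ell_0$ holds at $(w,0)$ for all integers $w\ge0$, and fails at $(w,0)$ for all integers $w<0$. Both sequences converge to $(\infty,0)$, so no model is clopen. This again contradicts Proposition \ref{prop:tests}.
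\end{proof}

The two extreme choices of $\St$ give converses of the theorems of \cite{CP} and \cite{DRP}.

\begin{cor}
Let $I$ be generic and irreducible.
\begin{enumerate}
\item $I$ is canonical iff it is inductive.
\item If $I$ contains neither $\top$, $\bot$ nor nullary connectives, then $I$ is s-canonical iff it is analytic inductive.
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) is Theorem \ref{thm:exact} with all connectives standard. In (2), every strand contains a variable. So if $I$ is $\varnothing$-tame, its strands contain no $\exists$-nodes, and by genericity no join nodes either. Then all branches are good.
\end{proof}

For example, $p\le\Diamond\Box p$ is $\St$-canonical iff $\Box\in\St$, whatever the status of $\Diamond$.

\section{Repeated connectives and subordination algebras}\label{sec:repeated}

\subsection{Undecidability}
Undecidability is familiar for properties of ordinary modal axioms \cite{CZ}. For s-canonicity, it occurs already among inequalities which are all canonical in the ordinary sense.

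\begin{theorem}\label{thm:undec}
There is a finite signature of unary connectives in which s-canonicity of Sahlqvist inequalities is undecidable.
\end{theorem}
\begin{proof}
By the theorem of Markov and Post \cite{Post}, there is a finitely presented monoid $M=\langle\Sigma\mid u_i=v_i\rangle$ with undecidable word problem. Take monotone unary connectives $\Diamond\in\F$, $\Box\in\G$, and $\Diamond_a\in\F$ for $a\in\Sigma$. For a word $w=a_1\cdots a_n$, write $\Diamond_w$ for $\Diamond_{a_1}\cdots\Diamond_{a_n}$. Given words $u,v$, consider the inequalities
\[
\Diamond_{u_i}p\le\Diamond_{v_i}p,\qquad \Diamond_{v_i}p\le\Diamond_{u_i}p,\qquad \Diamond_up\le\Diamond_vp\vee\Diamond(p\wedge\Box p).
\]
List them as $\varphi_j(p)\le\psi_j(p)$. All these terms vanish at $\bot$. So, under admissible as well as arbitrary assignments, the list is equivalent to the single inequality $\bigvee_j\varphi_j(p_j)\le\bigvee_j\psi_j(p_j)$ with distinct variables $p_j$. This inequality is Sahlqvist. We show that it is s-canonical iff $u=v$ in $M$.

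Suppose $u=v$ in $M$, and let $\bba$ validate the list. The inequalities coming from the presentation are tame, so they hold in $\bba^\delta$. Hence $\Diamond_u=\Diamond_v$ in $\bba^\delta$, and the last inequality holds there too.

Suppose $u\ne v$ in $M$. Let $X=\beta M\times(\mathbb N\cup\{\infty\})$, where $\beta M$ is the Stone--\v Cech compactification of the discrete set $M$. Right multiplication by $a$ extends to a continuous map on $\beta M$, and so acts on the first coordinate of $X$. Interpret $\Diamond_a$ by the graph of this map. The relations $u_i=v_i$ hold for these maps by density. Interpret $\Diamond$ by the full relation. Let $z=(u,\infty)$, and interpret $\Box$ by the closed relation consisting of the diagonal and $\{z\}\times X$.

The point $z$ is not isolated, so a nonempty clopen set $U$ contains a point other than $z$. Hence $\Diamond(U\cap\Box U)=X$, and the list holds under all clopen assignments. For $U=\{z\}$, however, $\Box U$ is empty and $(1,\infty)\in\Diamond_uU\setminus\Diamond_vU$.
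\end{proof}

\subsection{Comparison up to equivalence}
We now interpret slanted connectives $\Diamond$ and $\Box$ by one and the same closed binary relation. The resulting algebras are the subordination algebras \cite{BBSV,DHS}. The language may also contain Boolean operations as standard connectives. A \emph{retraction} from a frame $F$ onto an induced subframe $F'$ is a relation-preserving map $\rho:F\to F'$ which fixes $F'$ pointwise.

\begin{lemma}\label{lem:retract}
Let $\rho:F\to F'$ be a retraction, and let $I$ be valid in $F$. Then $I$ is valid in $F'$ if $I$ is analytic, or if $I$ is tame and both frames are serial.
\end{lemma}
\begin{proof}
Let $v$ refute $I$ in $F'$, and pull $v$ back along $\rho$. If a strand has no modal $\exists$-node and holds at $\rho(x)$ in $F'$, then by induction it holds at $x$ in $F$. The same is true of a variable-free strand when both frames are serial, since its truth value is then the same at all points of both frames. In either case of the lemma, this covers all strands. So a component which holds at a point of $F'$ also holds at that point in $F$. This property passes up through the trunk, whose nodes are existential or disjunctive. Hence $I$ fails in $F$.
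\end{proof}

\begin{cor}
The $\varnothing$-tame inequality $\Diamond\Box p\le\Diamond p\vee\Diamond\Box\bot$ is not equivalent to any set of analytic inequalities. Hence Theorem \ref{thm:suff} extends \cite[Theorem 4.1]{DRP} strictly, even up to equivalence.
\end{cor}
\begin{proof}
Let $F'=\{a,b\}$ with edges $a\to b$ and $b\to a$. The inequality fails at $a$ when $p$ has the value $\{a\}$. Form $F$ by adding points $a',b'$ and edges $a\to b'$, $b\to a'$. The inequality is valid in $F$, and $a'\mapsto a$, $b'\mapsto b$ defines a retraction. Apply Lemma \ref{lem:retract}.
\end{proof}

Finally, tameness does not capture every s-canonical axiomatization, even up to equivalence. The first half of the next proof is the familiar maximal-cluster argument for $\mathbf{K4.1}$, which turns out to need only a closed relation.

\begin{prop}\label{prop:k41}
If a subordination algebra validates both $\Diamond\Diamond p\le\Diamond p$ and $\Box\Diamond p\le\Diamond\Box p$, then so does its canonical extension. No set of tame inequalities defines the same class of subordination algebras as this pair.
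\end{prop}
\begin{proof}
Let $(X,R)$ validate the pair under clopen assignments. The first inequality is tame, so $R$ is transitive by Theorem \ref{thm:suff}. The second makes $R$ serial.

Fix $x$, and consider the nonempty closed sets $R(y)$ for $y\in R(x)$. A nonempty chain of them has a common point $z$ by compactness, and $R(z)$ is a lower bound of the chain in this family. By Zorn's lemma there is a minimal member $C=R(y)$. Then $R(z)=C$ for all $z\in C$. If a clopen set $U$ split $C$, we would have $y\in\Box\Diamond U\setminus\Diamond\Box U$. So $C=\{z\}$, with $xRz$ and $R(z)=\{z\}$. Consequently $\Box\Diamond p\le\Diamond\Box p$ holds at $x$ under every assignment.

For the second assertion, let $F'$ be the two-point frame with the full relation. Form $F$ by adding a reflexive point seen by both points. Both frames are serial, and $F$ retracts onto $F'$. The pair is valid in $F$ but not in $F'$, so Lemma \ref{lem:retract} applies.
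\end{proof}

\section{Conclusions}\label{sec:concl}

For generic inequalities, canonicity has exactly two obstructions once the trivial reductions have been made. One is a cycle in $\Gamma$. The other is a slanted $\exists$-node sharing a strand with a variable. Inductiveness excludes the first, and analyticity is slightly more than is needed to exclude the second. We have not described all s-canonical inequalities, and by Theorem \ref{thm:undec} no decidable description exists.

\subsection*{Unrestricted lattice operations}
Theorem \ref{thm:suff} allows lattice operations on arbitrary arguments, but Theorem \ref{thm:exact} does not. Removing this restriction would require a classification of the canonical lattice identities, about which our method says nothing. For distributive lattices a decidable criterion may still exist.

\subsection*{Effective classes}
Theorem \ref{thm:undec} excludes a decision procedure, and Proposition \ref{prop:k41} shows that tame inequalities are not exhaustive up to equivalence over subordination algebras. We do not know whether some recursively enumerable class of s-canonical inequalities is exhaustive in this sense.

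\section{Appendix}\label{sec:app}

\subsection{Approximation of open values}
The following is a form of Esakia's lemma; compare \cite{SV} and the appendix of \cite{DRP}.

\begin{lemma}\label{lem:approx}
Let $\bba$ be an $\St$-algebra and $\beta$ a signed tree without slanted $\exists$-nodes. Give the literal occurrences of $\beta$ open values $\bar o$, independently of each other. Then $\beta(\bar o)$ is open. Moreover, for every closed $k\le\beta(\bar o)$, there are clopen values $\bar a\le\bar o$ with $k\le\beta(\bar a)$.
\end{lemma}
\begin{proof}
Let $h$ be the operation of a single compound node of $\beta$. It takes open values on clopen tuples. We claim that, for open $\bar o$,
\[
h(\bar o)=\bigvee\{h(\bar a)\mid \bar a\le\bar o,\ \bar a\text{ clopen}\}.
\]
For a $\forall$-node this is the definition of the $\pi$-extension, and for a join node it is immediate. For a meet node, compactness puts each closed $k\le o_1\wedge o_2$ below some $a_1\wedge a_2$ with $a_i\le o_i$ clopen, and denseness applies. For a standard $\exists$-node, $h(\bar o)$ is the join of the $h(\bar k)$ with $\bar k\le\bar o$ closed, and each such $\bar k$ lies below a clopen $\bar a\le\bar o$.

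The displayed join is up-directed and consists of open elements. So $h(\bar o)$ is open, and every closed element below it is below some $h(\bar a)$.

Now use induction on $\beta$. The atomic case follows from compactness. If $\beta=h(\beta_1,\dots,\beta_n)$, the values of the $\beta_i$ are open by induction, and so is the value of $\beta$. Given $k$, choose clopen $b_i$ below the value of $\beta_i$ with $k\le h(\bar b)$. Then apply the induction hypothesis to each closed element $b_i$.
\end{proof}

The case of meet nodes shows that finite meets of open elements are open. Dually, finite joins of closed elements are closed.

\subsection{Algebras from closed relations}
\begin{lemma}\label{lem:stone}
Let $X$ be a Stone space with closed relations $R_h\subseteq X^{1+n_h}$. The operations of Section \ref{sec:converse}, restricted to clopen sets, form a slanted algebra. Its canonical extension is the powerset of $X$ with the unrestricted operations. A connective $h$ takes clopen values if
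\[
m(U_1,\dots,U_n)=\{x\mid R_h(x)\cap(U_1\times\dots\times U_n)\ne\varnothing\}
\]
is clopen for all clopen $U_1,\dots,U_n$.
\end{lemma}
\begin{proof}
Up to complementing some arguments, and the value if $h\in\G$, the operation of $h$ is $m$. The map $m$ preserves unions in each coordinate. Its values on clopen sets are projections of compact sets, hence closed.

For closed $K_i$, compactness of $R_h(x)$ shows that $m(\bar K)$ is the intersection of the $m(\bar U)$ over clopen $U_i\supseteq K_i$. For arbitrary $S_i$, the set $m(\bar S)$ is the union of the $m(\bar K)$ over closed $K_i\subseteq S_i$, since singletons are closed. So $m$ is the $\sigma$-extension of its restriction to clopen sets. Complementation gives the $\pi$-extension for members of $\G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APT} B. Aspvall, M. Plass and R. Tarjan, A linear-time algorithm for testing the truth of certain quantified Boolean formulas, \emph{Inform. Process. Lett.} 8 (1979).
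\bibitem{vB} J. van Benthem, Modal reduction principles, \emph{J. Symbolic Logic} 41 (1976).
\bibitem{BBSV} G. Bezhanishvili, N. Bezhanishvili, S. Sourabh and Y. Venema, Irreducible equivalence relations, Gleason spaces, and de Vries duality, \emph{Appl. Categ. Structures} 25 (2017).
\bibitem{CZ} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.
\bibitem{CGT} A. Ciabattoni, N. Galatos and K. Terui, Algebraic proof theory for substructural logics: cut-elimination and completions, \emph{Ann. Pure Appl. Logic} 163 (2012).
\bibitem{CP} W. Conradie and A. Palmigiano, Algorithmic correspondence and canonicity for non-distributive logics, \emph{Ann. Pure Appl. Logic} 170 (2019).
\bibitem{DFM} A. De Domenico, A. Farjami, K. Manoorkar, A. Palmigiano, M. Panettiere and X. Wang, Correspondence and inverse correspondence for input/output logic and region-based theories of space, arXiv:2412.01722.
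\bibitem{DHS} L. De Rudder, G. Hansoul and V. Stetenfeld, Subordination algebras in modal logic, arXiv:2004.14919.
\bibitem{DRP} L. De Rudder and A. Palmigiano, Slanted canonicity of analytic inductive inequalities, \emph{ACM Trans. Comput. Log.} 22 (2021); arXiv:2003.12355.
\bibitem{GH} M. Gehrke and J. Harding, Bounded lattice expansions, \emph{J. Algebra} 238 (2001).
\bibitem{GV} V. Goranko and D. Vakarelov, Elementary canonical formulae: extending Sahlqvist's theorem, \emph{Ann. Pure Appl. Logic} 141 (2006).
\bibitem{GMPTZ} G. Greco, M. Ma, A. Palmigiano, A. Tzimoulis and Z. Zhao, Unified correspondence as a proof-theoretic tool, \emph{J. Logic Comput.} 28 (2018).
\bibitem{Kikot} S. Kikot, A dichotomy for some elementarily generated modal logics, arXiv:1406.5700.
\bibitem{Kullmann} O. Kullmann, Constraint satisfaction problems in clausal form, arXiv:1103.3693.
\bibitem{MS} B. Monien and E. Speckenmeyer, Solving satisfiability in less than $2^n$ steps, \emph{Discrete Appl. Math.} 10 (1985).
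\bibitem{Post} E. Post, Recursive unsolvability of a problem of Thue, \emph{J. Symbolic Logic} 12 (1947).
\bibitem{SV} G. Sambin and V. Vaccaro, A new proof of Sahlqvist's theorem on modal definability and completeness, \emph{J. Symbolic Logic} 54 (1989).
\bibitem{Zhao} Z. Zhao, Correspondence and canonicity theory of quasi-inequalities and $\Pi_2$-statements in modal subordination algebras, arXiv:2206.05509.
\end{thebibliography}

\end{document}
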